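\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\mm}{\mathbb{M}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[The Distance from a Partial Isometry to the Nilpotents]{The Distance from a Partial Isometry to the Nilpotent Operators: NP-Hardness and Uncomputability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By work of MacDonald, Cramer, and Izumi and Mori, the distance from a projection in a finite factor to the nilpotent operators is an elementary function of its trace. We prove that this has no counterpart for general operators, or even for partial isometries. For partial isometries in $\mathbb{M}_n(\mathbb{C})$, and for those of finite rank on Hilbert space, approximating the distance within any constant factor is NP-hard. In the hyperfinite factors of type $\mathrm{II}_1$ and $\mathrm{II}_\infty$, no algorithm approximates it within any constant factor. The distance can also fall by an arbitrarily large factor when $V$ is replaced by $V\oplus\cdots\oplus V$, or when the hyperfinite $\mathrm{II}_1$ factor is replaced by a larger $\mathrm{II}_1$ factor. These results come from one construction, which recovers the norm of a tracial cubic form from a distance to the nilpotents.
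\end{abstract}

\maketitle

\section{Introduction}

Let $\mc A$ be a factor, for instance $\mm_n=\mm_n(\cc)$ or the algebra $\mc{B(H)}$ of bounded operators on a separable Hilbert space. For $X\in\mc A$, consider
$$\nu_{\mc A}(X)\coloneqq\inf\{\|X-N\|:N\in\mc A\text{ is nilpotent}\}.$$
Apostol, Foia\c{s} and Voiculescu \cite{AFV} described the operators in $\mc{B(H)}$ for which this number vanishes, answering a question of Halmos. This paper concerns the problem of finding its value.

Much of the work on exact values has dealt with projections. Hedlund \cite{Hedlund} treated $\mm_2$ in 1972, and Herrero \cite{Herrero} treated infinite-dimensional Hilbert space. In 1995, MacDonald \cite{MacDonald} found that a rank-one projection in $\mm_n$ lies at distance $\frac12\sec\frac{\pi}{n+2}$ from the nilpotents, and conjectured that no non-zero projection lies closer. Cramer \cite{Cramer} computed the distance for rank $n-1$ and proposed a formula for every rank. MacDonald's conjecture was proved by Mori \cite{Mori}, and Cramer's by Izumi and Mori in the following form.

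\begin{thm}[{\cite[Theorem 3]{IM}}]\label{IM}
If $P$ is a non-zero projection in a finite factor $\mc A$ with tracial state $\tau$, then
$$\nu_{\mc A}(P)=\frac12\sec\left(\frac{\tau(P)\pi}{1+2\tau(P)}\right).$$
\end{thm}

This answer is easy to evaluate, and it does not depend on the factor. It is also unchanged when $P$ is replaced by $P\oplus\cdots\oplus P$, a property that Cramer had singled out in \cite[\S5]{Cramer}. Izumi and Mori raise the problem of determining $\nu_{\mc A}(X)$ for general $X$, and Mori remarks that it appears very hard already for matrices. The distance formula of Arveson and Power \cite{Arveson,Power} does give
\begin{equation}\label{arveson}
\nu_{\mm_n}(A)=\min\max_{1\le k\le n}\|P_{k-1}^\perp AP_k\|,
\end{equation}
but the minimum runs over all maximal chains of projections $0=P_0<\cdots<P_n=I$.

We will show that all three features of Theorem~\ref{IM} are lost on passing from projections to partial isometries. To say this precisely, let $A\in\mm_n$ and let $\mc M$ be a finite factor, possibly $\cc$ or $\mm_k$. Put
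$$\nu(A;\mc M)\coloneqq\nu_{\mm_n(\mc M)}(A\otimes 1)\quad\text{and}\quad\nu^\infty(A;\mc M)\coloneqq\nu_{\mc B(\ell^2)\bar\otimes\mm_n(\mc M)}\big((A\otimes 1)\oplus 0\oplus 0\oplus\cdots\big).$$
Three remarks explain the notation.
\begin{itemize}
\item[(i)] $\nu(A;\cc)$ is the distance in (\ref{arveson}), and $\nu(A;\mm_k)$ is the same distance for the direct sum of $k$ copies of $A$. The number $\nu^\infty(A;\cc)$ is the distance from the finite-rank operator $A\oplus0$ to the nilpotents in $\mc{B(H)}$.
\item[(ii)] If $\mc R$ denotes the hyperfinite $\mathrm{II}_1$ factor, then $\nu(A;\mc R)$ and $\nu^\infty(A;\mc R)$ are distances in the hyperfinite factors of type $\mathrm{II}_1$ and $\mathrm{II}_\infty$.
\item[(iii)] Both functions are $1$-Lipschitz in $A$. If $\mc M_0\subseteq\mc M$ is a unital inclusion, then $\nu^\infty(A;\mc M)\le\nu(A;\mc M)\le\nu(A;\mc M_0)$.
\end{itemize}

Call a matrix \emph{rational} if its entries lie in $\mathbb Q(i)$. Our main result, Theorem~\ref{main}, says that for every $\kappa>1$ there is an $\eps>0$ for which the following hold, with $V$ ranging over rational partial isometries of all sizes.
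\begin{itemize}
\item[(a)] It is NP-hard to distinguish $\nu(V;\cc)\le\eps$ from $\nu^\infty(V;\cc)\ge\kappa\eps$.
\item[(b)] No algorithm distinguishes $\inf_k\nu(V;\mm_k)\le\eps$ from $\nu^\infty(V;\mc R)\ge\kappa\eps$.
\item[(c)] For some $V$ and some $\mathrm{II}_1$ factor $\mc M$, we have $\nu(V;\mc M)\le\eps$ and $\nu^\infty(V;\mc R)\ge\kappa\eps$.
\end{itemize}
Thus in type II there is no computable formula for the distance, nor even a computable estimate that is correct up to a constant. In type I, no such estimate can be evaluated in polynomial time unless $\mathrm P=\mathrm{NP}$.

We know of no hardness result for this distance in the literature, even for its exact computation. The closest work we know is in control theory, where Blondel and Tsitsiklis \cite{BT} and Fu \cite{Fu} proved NP-hardness for problems of moving eigenvalues by perturbations of a prescribed structure. The difficulty here is that every small perturbation is permitted, so all structure must come from $V$. Our sources of hardness are the PCP theorem and the theorem $\mathrm{MIP}^*=\mathrm{RE}$ of Ji, Natarajan, Vidick, Wright and Yuen \cite{JNVWY}. The latter was used by Goldbring and Hart \cite{GH} to show that suprema of trace polynomials over $\mc R$ are uncomputable.

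The argument has three parts. In \S2 we relate nilpotence to the vanishing of finitely many traces, with bounds independent of the dimension. In \S3 we use this to attach to a cubic form $F$ a partial isometry $V$ for which $\nu(V;\mc M)^{-3}$ is nearly a fixed multiple of the norm of $F$ over $\mc M$, simultaneously for all $\mc M$. This is the central step. In \S4 we encode two-player games in cubic forms with boundedly many terms, using expanders and a test of H\aa stad \cite{Hastad}. The main theorem is deduced in \S5, and \S6 discusses what remains open.

\section{Traces and Nilpotence}

In this section $\mc N$ is a finite factor with tracial state $\tau$. For a square matrix $X$ over $\mc N$, write $\tr X=\sum_i\tau(X_{ii})$. If $P(w)$ is a formal power series over $\mm_r(\mc N)$ with $P(0)=I$, define numbers $L_t(P)$ by
\begin{equation}\label{log}
\sum_{t\ge1}L_t(P)w^t=\tr\log P(w)=-\sum_{k\ge1}\frac1k\tr\big((I-P(w))^k\big).
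\end{equation}
The derivative of this series is $\tr(P^{-1}P')$, so $L_t(PQ)=L_t(P)+L_t(Q)$. The number $L_t(P)$ depends only on $P$ modulo $w^{t+1}$, and $L_t(I-wX)=-\tr(X^t)/t$. A polynomial is \emph{unimodular} if it has a polynomial inverse. Note that $I-wX$ is unimodular exactly when $X$ is nilpotent.

An operator near the nilpotents of $\mc N$ has powers of small trace. Our first lemma shows that this remains true after an infinite zero summand is added, although the perturbation then need not have a trace.

\begin{lem}\label{small trace}
Given $d\in\nn$ and $\Lambda,\theta>0$, there is a $\beta>0$, independent of $\mc N$, with the following property. If $X\in\mc N$, $\|X\|\le\Lambda$, and $X\oplus0$ is within $\beta$ of a nilpotent in $\mc B(\ell^2)\bar\otimes\mc N$, then $|\tau(X^d)|\le\theta$.
\end{lem}

\begin{proof}
Identify $\mc N$ with the corner determined by the first diagonal projection $p$, and suppose that $X+E$ is nilpotent with $\|E\|\le\beta\le1$. For $|w|\le1/(2\beta)$, the operator
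$$I-w(I-wE)^{-1}X=(I-wE)^{-1}\big(I-w(X+E)\big)$$
is invertible. Since $X=Xp$, it is triangular with respect to $p$ and $p^\perp$, with diagonal entries
$$f(w)\coloneqq p-wp(I-wE)^{-1}X\quad\text{and}\quad p^\perp.$$
Hence $f(w)$ is invertible in $\mc N$. Moreover, $\|f(w)\|\le1+\Lambda/\beta$.

Let $g$ be the holomorphic function on this disc with $g(0)=0$ and $g'=\tau(f^{-1}f')$. Its Taylor coefficients are the numbers $L_t(f)$. Differentiating along rays, as in \cite{FK}, gives
$$\operatorname{Re}g=\tfrac12\tau(\log f^*f)\le\log(1+\Lambda/\beta).$$
Carath\'eodory's inequality for Taylor coefficients now yields
$$|L_d(f)|\le2(2\beta)^d\log(1+\Lambda/\beta).$$
On the other hand, $f(w)=p-wX-\sum_{k\ge1}w^{k+1}pE^kX$. Thus $L_d(f)=-\tau(X^d)/d+O(\beta)$, with a constant depending only on $d$ and $\Lambda$. The result follows by taking $\beta$ small.
\end{proof}

For the opposite direction, we need to write operators of trace zero as sums of square-zero operators. Decompositions of this kind go back to Pearcy and Topping \cite{PT}.

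\begin{lem}\label{square zero}
There is an absolute constant $\gamma$ such that every $X\in\mm_2(\mc N)$ with $\tr X=0$ is a sum of $13$ operators of square zero and norm at most $\gamma\|X\|$.
\end{lem}

\begin{proof}
Assume that $\|X\|=1$. Since $X_{11}+X_{22}$ has trace zero, it equals $\sum_{j=1}^{10}(b_jc_j-c_jb_j)$ for some $b_j,c_j\in\mc N$ whose norms are bounded by an absolute constant. For $\mathrm{II}_1$ factors, this is the theorem of Fack and de la Harpe \cite{FH}. For matrices, treat the real and imaginary parts separately. The eigenvalues of a Hermitian matrix $h$ of trace zero can be ordered so that their partial sums lie in $[0,2\|h\|]$, and then $h$ is the self-commutator of the shift weighted by the square roots of these sums.

For any $b,c\in\mc N$, the matrices
$$\begin{bmatrix}bc&-b\\cbc&-cb\end{bmatrix}\quad\text{and}\quad\begin{bmatrix}b&b\\-b&-b\end{bmatrix}$$
have square zero. Subtracting ten matrices of the first kind from $X$ makes the sum of its diagonal entries zero. Subtracting one of the second kind makes both diagonal entries zero. What remains is the sum of two corners.
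\end{proof}

\begin{lem}\label{completion}
Given $d\in\nn$ and $\Lambda>0$, there are $D>d$ and $\Lambda'>0$, independent of $\mc N$, with the following property. Let $P$ be a polynomial over $\mm_2(\mc N)$ with coefficients of norm at most $\Lambda$, such that $P(0)=I$ and $L_1(P)=\cdots=L_d(P)=0$. Then $P$ agrees modulo $w^{d+1}$ with a unimodular polynomial of degree at most $D$ whose coefficients have norm at most $\Lambda'$.
\end{lem}

\begin{proof}
If $N^2=0$, then $\tr N=0$. Hence $I+w^tN$ has inverse $I-w^tN$ and satisfies $\tr\log(I+w^tN)=0$. We construct products $Q_0=I,Q_1,\ldots,Q_d$ of such factors with $Q_t\equiv P$ modulo $w^{t+1}$.

Given $Q_{t-1}$, write $Q_{t-1}^{-1}P\equiv I+w^tX$ modulo $w^{t+1}$. Then
$$\tr X=L_t(Q_{t-1}^{-1}P)=L_t(P)=0.$$
Write $X=N_1+\cdots+N_{13}$ by Lemma~\ref{square zero}, and set $Q_t=Q_{t-1}\prod_k(I+w^tN_k)$. By induction, the coefficients of $Q_t$ and $Q_t^{-1}$ are bounded in terms of $t$ and $\Lambda$. The polynomial $Q_d$ has degree at most $13d(d+1)/2$ and is the one required.
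\end{proof}

\section{Cubic Forms as Distances}

Following Halmos and McLaughlin \cite{HM}, we associate to a contraction $Y$ the partial isometry
$$V(Y)\coloneqq\begin{bmatrix}Y&(I-YY^*)^{1/2}\\0&0\end{bmatrix}.$$
We first choose $Y$ so that $V(Y)$ is far more sensitive to one block of a perturbation than to the others. That block then acts as the unknown in a polynomial equation. From now on, a scalar matrix $A$ is identified with $A\otimes1$, and $\tr$ and $L_t$ are taken over $\mc N=\mm_n(\mc M)$.

\begin{prop}\label{linearization}
Given $r,r',d,D\in\nn$ with $D\ge4$, and $\Lambda,\rho,\theta>0$, there is a rational $\eps>0$ with the following property. Let $n\in\nn$, and let
$$S(w)=\sum_{t=1}^DS_tw^t\quad\text{and}\quad T(w)=\sum_{t=4}^DT_tw^t,$$
where the $S_t$ are $r\times r$ and the $T_t$ are $r\times r'$ matrices over $\mm_n$, all of norm at most $\Lambda$. For an $r'\times r$ matrix $K$ over $\mm_n(\mc M)$, put $P_K\coloneqq I-S-TK$. Then the matrix $Y$ in \textup{(\ref{Y})} below has norm at most $1/2$, and $V=V(Y)$ satisfies the following for every finite factor $\mc M$.
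\begin{itemize}
\item[(i)] If $P_K$ is unimodular, then $\nu(V;\mc M)\le\eps\|K\|$.
\item[(ii)] If $\nu^\infty(V;\mc M)<\eps a$ and $a\le\rho$, then there is a $K$ with $\|K\|<a$ and $|L_d(P_K)|\le\theta$.
\end{itemize}
\end{prop}

\begin{proof}
Let $H_1=(\cc^n)^r$, $H_2=H_1^D$ and $H_3=(\cc^n)^{r'}$. We call the $D$ summands of $H_2$ its \emph{levels}. Define
$$G_0=\begin{bmatrix}S_1&I&&\\S_2&0&\ddots&\\\vdots&&\ddots&I\\S_D&0&\cdots&0\end{bmatrix},\qquad B=\begin{bmatrix}T_4\\T_5\\\vdots\\T_{D+3}\end{bmatrix},\qquad C=\begin{bmatrix}I&0&\cdots&0\end{bmatrix},$$
where $T_t=0$ for $t>D$. Fix an integer $c\ge4+4D\Lambda$, so that $\|G_0\|+\|B\|+\|C\|\le c/2$. For a positive integer $M$ to be chosen later, put $\eps=c^{-2}M^{-4}$ and define operators on $H_1\oplus H_2\oplus H_3$ by
\begin{equation}\label{Y}
Y=\frac1c\begin{bmatrix}0&C&0\\0&G_0/M&B\\0&0&0\end{bmatrix},\qquad G=\begin{bmatrix}0&C&0\\0&G_0&B\\0&0&0\end{bmatrix},\qquad W=\begin{bmatrix}M^{-1}&0&0\\0&1&0\\0&0&M\end{bmatrix}.
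\end{equation}
Then $\|Y\|\le1/2$ and $cM\,WYW^{-1}=G$. The operator
$$WYY^*W^{-1}=\frac1{c^2}\begin{bmatrix}CC^*&M^{-2}CG_0^*&0\\G_0C^*&M^{-2}G_0G_0^*+BB^*&0\\0&0&0\end{bmatrix}$$
has norm at most $1/4$. By the binomial series, $Z\coloneqq W(I-YY^*)^{1/2}W^{-1}$ has norm at most $2$, and it is the direct sum of an operator on $H_1\oplus H_2$ and the identity on $H_3$.

The partial isometry $V$ acts on $H_1\oplus\cdots\oplus H_6$, where $H_{i+3}$ is a copy of $H_i$. With $\widetilde W=W\oplus cMW$, we have
$$cM\,\widetilde WV\widetilde W^{-1}=\begin{bmatrix}G&Z\\0&0\end{bmatrix}.$$
Let $G_K$ be this operator with $K$ inserted in the $(6,1)$ block. The diagonal entries of $\widetilde W$ are
$$M^{-1},\quad1,\quad M,\quad c,\quad cM,\quad cM^2.$$
Consequently, the map $X\mapsto cM\,\widetilde W(\eps X)\widetilde W^{-1}$ leaves the $(6,1)$ block of $X$ unchanged and multiplies every other block by a positive number no larger than $1/M$. This remains true if we add a seventh summand on which $\widetilde W$ is the identity.

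We next relate $G_K$ to $P_K$. List the summands other than level $1$ in the order
$$H_4,\ H_5,\ H_1,\ H_6,\ H_3,\ \text{level }D,\ \ldots,\ \text{level }2.$$
The compression $G'$ of $G_K$ to these summands is strictly triangular, so $I-wG'$ is unimodular and $\tr\log(I-wG')=0$. The Schur complement of $I-wG'$ in $I-wG_K$ is $I$ minus a sum over the walks that start at level $1$ and stop on their first return to it. There are two kinds of such walks:
\begin{align*}
&\text{level }1\to\text{level }t\to\cdots\to\text{level }1,&&\text{contributing }w^tS_t,\\
&\text{level }1\to H_1\to H_6\to H_3\to\text{level }t\to\cdots\to\text{level }1,&&\text{contributing }w^{t+3}T_{t+3}K.
\end{align*}
The Schur complement is therefore $P_K$, and
$$I-wG_K=\begin{bmatrix}I&*\\0&I\end{bmatrix}\begin{bmatrix}P_K&0\\0&I-wG'\end{bmatrix}\begin{bmatrix}I&0\\ *&I\end{bmatrix},$$
where the starred entries are polynomials vanishing at $0$. It follows that $L_d(P_K)=-\tr(G_K^d)/d$, and that $G_K$ is nilpotent whenever $P_K$ is unimodular.

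For (i), let $X$ have $K$ in its $(6,1)$ block and zeros elsewhere. Then $V+\eps X$ is similar to a multiple of $G_K$, and so is nilpotent.

For (ii), choose $X$ with $\|X\|<a$ such that $(V\oplus0)+\eps X$ is nilpotent, and let $K$ be its $(6,1)$ block. Treating the zero summand as a seventh block, we find that $G_K\oplus0$ is within $48\rho/M$ of a nilpotent. The matrix $G_K$ has size $2(r+rD+r')$ over $\mm_n(\mc M)$ and norm at most $c+2+\rho$. By Lemma~\ref{small trace}, we obtain $|L_d(P_K)|\le\theta$ once $M$ is large enough in terms of $r,r',d,D,\Lambda,\rho$ and $\theta$.
\end{proof}

A \emph{cubic form of length $m$} is an expression
$$F(K_1,K_2,K_3)=\frac1m\sum_{i=1}^m\tau(U_{1,i}K_1U_{2,i}K_2U_{3,i}K_3),$$
where the $U_{s,i}$ are unitaries in some $\mm_n$. For a finite factor $\mc M$, let $\|F\|_{\mc M}\in[0,1]$ be the supremum of $|F|$ over all triples of contractions in $\mm_n(\mc M)$. We can now show that the distance to the nilpotents determines this number to any given accuracy. It will be essential that $\eps$ does not depend on $n$.

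\begin{thm}\label{universal}
For every $m\in\nn$ and $\delta\in(0,1)$, there are a rational $\eps>0$ and rational matrices $\Gamma_0$ and $\Gamma_{s,i}$ with the following property. For every cubic form $F$ of length $m$, the matrix
$$Y=\Gamma_0\otimes I_n+\sum_{s=1}^3\sum_{i=1}^m\Gamma_{s,i}\otimes U_{s,i}$$
has norm at most $1/2$, and $V=V(Y)$ satisfies
$$\|F\|_{\mc M}-\delta\le\left(\frac{\eps}{\nu(V;\mc M)}\right)^3\le\left(\frac{\eps}{\nu^\infty(V;\mc M)}\right)^3\le\|F\|_{\mc M}+\delta$$
for every finite factor $\mc M$.
\end{thm}

\begin{proof}
All constants chosen in this proof depend only on $m$ and $\delta$. Put $\rho=\delta^{-1/3}$ and fix an integer $h\ge16/\delta^2$. Let $J=mh^3$, and number the quadruples
$$(i,\alpha_1,\alpha_2,\alpha_3)\in\{1,\ldots,m\}\times\{1,\ldots,h\}^3$$
by $j=1,\ldots,J$. Set $\ell=100\cdot4^{2J}$ and $d=3\ell$, and define exponents
$$t_{1,j}=\ell+4^{2j},\qquad t_{2,j}=\ell+4^{2j+1},\qquad t_{3,j}=\ell-4^{2j}-4^{2j+1}.$$

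We claim that, up to order, the only ways to write $d$ as a sum of these exponents are $d=t_{1,j}+t_{2,j}+t_{3,j}$. Each exponent lies in $[0.95\ell,1.05\ell]$, so such a sum has three terms. If $t_{s,j}$ occurs $k_{s,j}$ times, then
$$\sum_j(k_{1,j}-k_{3,j})4^{2j}+(k_{2,j}-k_{3,j})4^{2j+1}=0.$$
The coefficients have modulus less than $4$, so they all vanish. This proves the claim.

We will use matrices whose rows and columns are indexed by the pairs $(s,\alpha)$ with $s\in\mathbb Z/3$ and $1\le\alpha\le h$, together with the integers $t$ satisfying $5\ell/2<t<d$. Add an unused index if necessary, so that the number $r$ of indices is even. Write $E_{a,b}$ for the matrix units, and let $E$ be any one diagonal matrix unit. If $j$ is the number of $(i,\alpha_1,\alpha_2,\alpha_3)$, put
$$X_{s,j}=E_{(s-1,\alpha_{s-1}),(s,\alpha_s)}\otimes U_{s,i}.$$
Fix an integer $\Lambda_1\ge9J^3\rho^3$. For $K\in\mm_r(\mm_n(\mc M))$, define
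$$R(w)=\sum_{s,j}w^{t_{s,j}}X_{s,j},\qquad R'(w)=\Lambda_1\sum_{5\ell/2<t<d}w^tE_{t,t},\qquad Q_K=I+Jw^dE-(R+R')K.$$

Let us compute $L_d(Q_K)$ from (\ref{log}). Each exponent of $R'$ is less than $d$, while its sum with any exponent of $R+R'$ exceeds $d$. Thus $R'$ contributes nothing, and the claim gives
$$L_d(Q_K)=J-\sum_j\tr(X_{1,j}KX_{2,j}KX_{3,j}K)-\sum_j\tr(X_{1,j}KX_{3,j}KX_{2,j}K).$$
For fixed $j$, abbreviate the entry $K_{(s,\alpha_s),(s',\alpha_{s'})}$ to $K_{ss'}$. The two traces above are
$$\tau(U_{1,i}K_{11}U_{2,i}K_{22}U_{3,i}K_{33})\quad\text{and}\quad\tau(U_{1,i}K_{12}U_{3,i}K_{31}U_{2,i}K_{23}).$$
The mean of the first over $j$ is $F(\bar K_1,\bar K_2,\bar K_3)$, where $\bar K_s=\frac1h\sum_\alpha K_{(s,\alpha),(s,\alpha)}$. The second has modulus at most $\|K\|^2\|K_{12}\|_2$, where $\|x\|_2=\tau(x^*x)^{1/2}$. Since
$$\sum_{\alpha_1}\|K_{(1,\alpha_1),(2,\alpha_2)}\|_2^2\le\|K\|^2\quad\text{for each }\alpha_2,$$
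the mean of $\|K_{12}\|_2$ over $j$ is at most $h^{-1/2}\|K\|$. Therefore
\begin{equation}\label{coefficient}
\left|\frac{L_d(Q_K)}J-1+F(\bar K_1,\bar K_2,\bar K_3)\right|\le\frac\delta4\|K\|^3,
\end{equation}
and the left side vanishes when $K$ is diagonal.

For $\|K\|\le\rho$, the polynomial $Q_K$ has degree $d$ and coefficients bounded by a constant. Let $D$ and $\Lambda'$ be given by Lemma~\ref{completion} for $d$ and this bound, and fix an integer $\Lambda_2\ge3D\Lambda'/\delta$. Apply Proposition~\ref{linearization} with $\theta=\delta/4$ to
$$S(w)=-Jw^dE\quad\text{and}\quad T(w)=\begin{bmatrix}R(w)+R'(w)&\Lambda_2w^{d+1}I&\cdots&\Lambda_2w^DI\end{bmatrix}.$$
This produces $\eps$ and $Y$, and (\ref{Y}) shows that $Y$ has the stated form. If $\widehat K$ is the column with entries $K,K^{(d+1)},\ldots,K^{(D)}$, then
\begin{equation}\label{PQ}
P_{\widehat K}=Q_K-\Lambda_2\sum_{t=d+1}^Dw^tK^{(t)}.
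\end{equation}

Write $b=\|F\|_{\mc M}$. The middle inequality of the theorem is clear. The last one is trivial if $\nu^\infty(V;\mc M)\ge\eps\rho$. Otherwise, take any $a\le\rho$ with $\nu^\infty(V;\mc M)<\eps a$. By Proposition~\ref{linearization}(ii) and (\ref{PQ}), there is a $K$ with $\|K\|<a$ and $|L_d(Q_K)|\le\delta/4$. Then (\ref{coefficient}) gives $1-\delta/4\le(b+\delta/4)a^3$, whence $a^{-3}\le b+\delta$. This shows that $\nu^\infty(V;\mc M)>0$ and proves the last inequality.

For the first inequality, we may assume that $b>\delta$. Let $b^{-1/3}<a<\rho$, and note that $a>1$. By homogeneity, there are $K_1,K_2,K_3$ of norm at most $a$ with $F(K_1,K_2,K_3)=1$. Let $K$ be diagonal, with $K_s$ at each index $(s,\alpha)$ and a scalar $z_t$ at each index $t$. Then $L_d(Q_K)=0$ by (\ref{coefficient}).

Since $RK$ shifts $s$ cyclically, both $RK$ and $(RK)^2$ have trace zero. Hence
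$$\tr\log Q_K\equiv Jw^d-\tfrac13\tr\big((RK)^3\big)-\Lambda_1\sum_tz_tw^t\pmod{w^{d+1}}.$$
The polynomial $\frac13\tr((RK)^3)$ does not depend on the $z_t$. Its exponents exceed $5\ell/2$, and its coefficients have modulus at most $9J^3\rho^3$. We may therefore choose $|z_t|\le1$ so that $L_t(Q_K)=0$ for all $t\le d$, and then $\|K\|\le a$.

As $r$ is even, Lemma~\ref{completion} applies to $Q_K$. It provides $K^{(d+1)},\ldots,K^{(D)}$ of norm at most $\Lambda'/\Lambda_2$ for which (\ref{PQ}) is unimodular. Thus $\|\widehat K\|\le a+\delta/3$. Using Proposition~\ref{linearization}(i) and letting $a$ decrease to $b^{-1/3}$, we obtain
$$\nu(V;\mc M)\le\eps\,b^{-1/3}(1+\delta/3).$$
Since $b(1+\delta/3)^{-3}\ge b-\delta$, the proof is complete.
\end{proof}

\section{From Games to Cubic Forms}

We now need cubic forms of fixed length whose norms are hard to estimate. As an intermediate object, define a \emph{signed system} $\mc S$ to consist of a finite set $\Omega$, a function $\sigma:\Omega\to\{\pm1\}$, and three maps $p_s:\Omega\to\Omega_s$ into finite sets. Its \emph{bias} over a finite factor $\mc M$ is
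$$b_{\mc M}(\mc S)\coloneqq\sup\left|\frac1{|\Omega|}\sum_{\omega\in\Omega}\sigma(\omega)\,\tau\big(a_1(p_1\omega)\,a_2(p_2\omega)\,a_3(p_3\omega)\big)\right|,$$
where $a_s$ ranges over the maps from $\Omega_s$ to the unit ball of $\mc M$.

To compress this sum into boundedly many terms, we use two known constructions of expanders. There are absolute constants $k_0\in\nn$ and $\lambda<1$ for which the following hold.
\begin{itemize}
\item[(E1)] For every $q\in\nn$, one can construct $k_0$ permutation matrices of size $q$ whose mean has norm at most $\lambda$ on the vectors with sum zero. Indeed, take a regular expander on $q$ vertices (see \cite[\S2]{Dinur}) and split its adjacency matrix into permutation matrices by bipartite matching.
\item[(E2)] For every odd prime $q$, there are explicit unitaries $u_1,\ldots,u_8\in\mm_q$ such that the map $x\mapsto\frac18\sum_ku_kxu_k^*$ has norm at most $\lambda$ on the matrices of trace zero, with respect to $\|\cdot\|_2$. This is the quantum Margulis expander of Gross and Eisert \cite{GE}.
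\end{itemize}
Both constructions take time polynomial in $q$. When a matrix is not rational, computing it in polynomial time means doing so to any requested number of digits.

\begin{lem}\label{compression}
For every $\delta>0$, there are an $m\in\nn$ and a polynomial-time algorithm that assigns to each signed system $\mc S$ a cubic form $F$ of length $m$ such that
$$\big|\,\|F\|_{\mc M}-b_{\mc M}(\mc S)\big|\le\delta\quad\text{for every finite factor }\mc M.$$
\end{lem}

\begin{proof}
Put $\eta=\delta/9$. Identify $\Omega$ with $\{1,\ldots,|\Omega|\}$, let $q$ be the least odd prime exceeding $|\Omega|$, and work in $\mm_n=\mm_{|\Omega|}\otimes\mm_q$. Functions on $\Omega$ are viewed as diagonal matrices in the first tensor factor. Norms of maps on $\mm_n$ are taken with respect to $\|\cdot\|_2$.

Let $\Pi$, $\Delta$ and $\mc E_s$ be the trace-preserving conditional expectations onto $\mm_{|\Omega|}\otimes I$, onto the functions on $\Omega$, and onto the functions that are constant on the fibres of $p_s$, respectively. Let $Z$ be the diagonal unitary whose entry at $(\omega,k)$ is $e^{2\pi i\omega k/q}$. Evaluation on matrix units shows that
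$$\Delta=\Pi\circ\Ad Z\circ\Pi.$$
A power of the map in (E2), applied to the second tensor factor, gives a map $\Psi$ with $\|\Psi-\Pi\|\le\eta$. Applying (E1) in all fibres of $p_s$ at once and taking a power gives a mean $\Theta_s$ of conjugations by permutations of $\Omega$ with $\|\Theta_s\circ\Delta-\mc E_s\|\le\eta$. Hence
$$\Phi_s\coloneqq\Theta_s\circ\Psi\circ\Ad Z\circ\Psi\quad\text{satisfies}\quad\|\Phi_s-\mc E_s\|\le3\eta.$$
Moreover, $\Phi_s$ is a mean of unitary conjugations whose number depends only on $\eta$.

The estimate persists on $\mm_n(\mc M)$, since we are tensoring an operator on a Hilbert space with the identity on $L^2(\mc M)$. Define
$$F(K_1,K_2,K_3)=\tau\big(\sigma\,\Phi_1(K_1)\Phi_2(K_2)\Phi_3(K_3)\big).$$
This is a mean of terms $\tau(v_3^*\sigma v_1K_1\,v_1^*v_2K_2\,v_2^*v_3K_3)$ with each $v_s$ unitary, so it is a cubic form whose length depends only on $\delta$. On contractions, it differs by at most $9\eta$ from
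$$\tau\big(\sigma\,\mc E_1(K_1)\mc E_2(K_2)\mc E_3(K_3)\big).$$
The supremum of the modulus of this last expression is $b_{\mc M}(\mc S)$.
\end{proof}

A \emph{projection game} $\mc G$ consists of a finite list of question pairs $e=(x,y)$, non-empty finite answer sets $A_x$ and $B_y$, and a map $\pi_e:B_y\to A_x$ for each $e$. A \emph{strategy} in $\mc M$ assigns to each $x$ and each $y$ families $(P^x_\alpha)_{\alpha\in A_x}$ and $(Q^y_\beta)_{\beta\in B_y}$ of positive operators in $\mc M$, each with sum $1$. Its value is
$$\ee_e\sum_{\beta\in B_y}\tau\big(P^x_{\pi_e(\beta)}Q^y_\beta\big),$$
where $\ee_e$ is the mean over the list. The supremum of these values is denoted by $\val_{\mc M}(\mc G)$. We call a strategy \emph{perfect} if it consists of projections and has value $1$.

The next lemma is the long-code test of H\aa stad \cite{Hastad}. We include its analysis because the variables here are non-commuting contractions. A version for entangled players is studied in \cite{TV}.

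\begin{lem}\label{long code}
There is an algorithm that assigns to each projection game $\mc G$ a signed system $\mc S$ such that, for every finite factor $\mc M$,
\begin{itemize}
\item[(i)] $b_{\mc M}(\mc S)\ge1/2$ if $\mc G$ has a perfect strategy in $\mc M$, and
\item[(ii)] $b_{\mc M}(\mc S)^2\le\val_{\mc M}(\mc G)$.
\end{itemize}
On games whose answer sets have bounded size, it runs in polynomial time.
\end{lem}

\begin{proof}
Choose $e=(x,y)$ uniformly. Then choose independently a uniform sign $\sigma$, uniform functions $f:A_x\to\{\pm1\}$ and $g:B_y\to\{\pm1\}$, and a function $\xi:B_y\to\{\pm1\}$ whose values are independent with mean $1/2$. Put
$$p_1=(x,f),\qquad p_2=(y,g),\qquad p_3=\big(y,\ \sigma\cdot g\cdot(f\circ\pi_e)\cdot\xi\big).$$
Repeating each outcome in proportion to its probability gives a signed system $\mc S$. If the answer sets have bounded size, then $|\Omega|$ is linear in the length of the list.

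Given $a_1,a_2,a_3$, expand the functions $a_1(x,\cdot)$, $a_2(y,\cdot)$ and $a_3(y,\cdot)$ in Fourier--Walsh series. Denote their coefficients by $u^x_T$, $v^y_S$ and $z^y_S$, where $T\subseteq A_x$ and $S\subseteq B_y$; thus $a_1(x,f)=\sum_Tu^x_T\prod_{\alpha\in T}f(\alpha)$. Let $S_e$ be the set of elements of $A_x$ having an odd number of $\pi_e$-preimages in $S$. Averaging over $g$, $f$, $\sigma$ and $\xi$ shows that the mean in the definition of the bias equals
\begin{equation}\label{fourier}
\ee_e\sum_{|S|\text{ odd}}2^{-|S|}\,\tau\big(u^x_{S_e}v^y_Sz^y_S\big).
\end{equation}

Given a perfect strategy, take
$$a_1(x,f)=\sum_\alpha f(\alpha)P^x_\alpha\quad\text{and}\quad a_2(y,g)=a_3(y,g)=\sum_\beta g(\beta)Q^y_\beta.$$
Then (\ref{fourier}) equals $1/2$, which proves (i).

For arbitrary contractions, Parseval's identity gives
$$\sum_T(u^x_T)^*u^x_T\le1,\qquad\sum_Sv^y_S(v^y_S)^*\le1,\qquad\sum_S\|z^y_S\|_2^2\le1.$$
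By the Cauchy--Schwarz inequality, the squared modulus of (\ref{fourier}) is at most
$$\ee_e\sum_{|S|\text{ odd}}4^{-|S|}\|u^x_{S_e}v^y_S\|_2^2.$$
Define
$$P^x_\alpha=\sum_{T\ni\alpha}\frac{(u^x_T)^*u^x_T}{|T|}\quad\text{and}\quad Q^y_\beta=\sum_{S\ni\beta}\frac{v^y_S(v^y_S)^*}{|S|}.$$
Each family has sum at most $1$, so these operators can be enlarged to a strategy. If $|S|$ is odd, then $S_e$ is non-empty and at least $|S_e|$ elements of $S$ are mapped into it. Retaining only the terms with $|S|$ odd and $T=S_e$, we find that
$$\val_{\mc M}(\mc G)\ge\ee_e\sum_\beta\tau\big(P^x_{\pi_e(\beta)}Q^y_\beta\big)\ge\ee_e\sum_{|S|\text{ odd}}\frac1{|S|}\|u^x_{S_e}v^y_S\|_2^2.$$
Since $1/|S|\ge4^{-|S|}$, this proves (ii).
\end{proof}

It remains to record the known hardness results for games in the form that we need. Recall that the \emph{entangled value} $\val^*$ of a two-player game is the supremum of the winning probabilities when the players measure the two halves of a finite-dimensional bipartite state.

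\begin{thm}\label{games}
Let $\eta>0$.
\begin{itemize}
\item[(i)] There is a polynomial-time algorithm that assigns to each Boolean formula a projection game $\mc G$, with answer sets of size bounded in terms of $\eta$. If the formula is satisfiable, then $\mc G$ has a perfect strategy in $\cc$. Otherwise, $\val_\cc(\mc G)\le\eta$.
\item[(ii)] There is an algorithm that assigns to each Turing machine a projection game $\mc G$. If the machine halts, then $\mc G$ has a perfect strategy in some $\mm_k$. Otherwise, $\val_{\mc R}(\mc G)\le\eta$.
\end{itemize}
\end{thm}

\begin{proof}
Statement (i) is the hardness of label cover, which follows from the PCP theorem \cite{ALMSS,AS} and Raz's parallel repetition theorem \cite{Raz}.

Statement (ii) follows from \cite{JNVWY} and \cite{DSV} by a standard argument, which we recall. In \cite{JNVWY}, a Turing machine is effectively assigned a finite two-player game with a rational distribution $\mu$ on question pairs. If the machine does not halt, then $\val^*\le1/2$. If it halts, there is a finite-dimensional strategy of value $1$ that is projective, consistent and commuting. Consistency makes the state tracial on the algebra generated by the measurements. Passing to a simple summand, we obtain projection-valued measurements $(P^x_a)$ and $(Q^y_b)$ in some $\mm_k$. When $\mu(x,y)>0$, these commute and satisfy $P^x_aQ^y_b=0$ for every rejected pair $(a,b)$.

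We may assume that every $(x,y)$ in the support of $\mu$ has an accepted pair. Otherwise the machine does not halt, and we output a fixed game of value at most $\eta$. Form a projection game $\mc G_0$ as follows. The second player receives $(x,y)$ and names an accepted pair $(a,b)$. The first player receives $(1,x)$ or $(2,y)$, each with probability $1/2$, and must name $a$ or $b$ accordingly. If the machine halts, the products $P^x_aQ^y_b$ give a perfect strategy in $\mm_k$.

Suppose instead that the machine does not halt, and that an entangled strategy with state vector $\psi$ wins $\mc G_0$ with probability $1-\theta$. By dilation, we may take its measurements to be projective. Call them $(P^x_a)$ and $(Q^y_b)$ for the first player and $(C^{xy}_{ab})$ for the second, and let $C^{xy}_{a\bullet}$ and $C^{xy}_{\bullet b}$ be the marginals. In the original game, let the first player measure $P^x$. Let the second sample $x'$ from $\mu(\cdot\mid y)$ and measure $(C^{x'y}_{\bullet b})_b$. Consider the four families of vectors
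$$P^x_aC^{x'y}_{\bullet b}\psi,\qquad P^x_aQ^y_b\psi,\qquad P^x_aC^{xy}_{\bullet b}\psi=C^{xy}_{\bullet b}P^x_a\psi,\qquad C^{xy}_{ab}\psi,$$
in the Hilbert norm that sums over $(a,b)$ and averages over $(x,y,x')$. Each of the two tests in $\mc G_0$ fails with probability at most $2\theta$, so consecutive families are within $2\sqrt\theta$ of one another. The last family vanishes on rejected pairs. The new strategy therefore loses with probability at most $36\theta$, and so $\val^*(\mc G_0)\le71/72$.

By \cite{DSV}, if a projection game has entangled value at most $71/72$, then the entangled values of its parallel repetitions tend to $0$ at a rate independent of the game. Let $\mc G$ be a repetition of $\mc G_0$ long enough to bring this bound below $\eta$. It is again a projection game, and tensor products of perfect strategies are perfect. Finally, conditional expectations onto matrix subalgebras of $\mc R$, followed by the use of maximally entangled states, give
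$$\val_{\mc R}(\mc G)\le\sup_k\val_{\mm_k}(\mc G)\le\val^*(\mc G).$$
This proves (ii).
\end{proof}

\section{The Complexity of the Distance}

The results of \S3 and \S4 now combine to give the main theorem.

\begin{thm}\label{main}
For every $\kappa>1$, there is a rational $\eps>0$ such that the following hold.
\begin{itemize}
\item[(i)] There is a polynomial-time algorithm that assigns to each Boolean formula a rational partial isometry $V$. If the formula is satisfiable, then $\nu(V;\cc)\le\eps$. Otherwise, $\nu^\infty(V;\cc)\ge\kappa\eps$.
\item[(ii)] There is an algorithm that assigns to each Turing machine a rational partial isometry $V$. If the machine halts, then $\nu(V;\mm_k)\le\eps$ for some $k$. Otherwise, $\nu^\infty(V;\mc R)\ge\kappa\eps$.
\item[(iii)] There are a rational partial isometry $V$ and a $\mathrm{II}_1$ factor $\mc M$ with separable predual such that $\nu(V;\mc M)\le\eps$ and $\nu^\infty(V;\mc R)\ge\kappa\eps$.
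\end{itemize}
\end{thm}

\begin{proof}
Choose $\delta\in(0,1/16]$ with $(3\delta)^{-1/3}\ge3\kappa+1$. Let $m$ be given by Lemma~\ref{compression}, and let $\eps_0$ be the number given by Theorem~\ref{universal} for $m$ and $\delta$. From a signed system $\mc S$, these results produce in polynomial time a matrix $Y$ with $\|Y\|\le1/2$ and
\begin{equation}\label{combined}
b_{\mc M}(\mc S)-2\delta\le\left(\frac{\eps_0}{\nu(V(Y);\mc M)}\right)^3\le\left(\frac{\eps_0}{\nu^\infty(V(Y);\mc M)}\right)^3\le b_{\mc M}(\mc S)+2\delta
\end{equation}
for every finite factor $\mc M$.

We first replace $V(Y)$ by a rational partial isometry. The unitary
$$U=\begin{bmatrix}Y&(I-YY^*)^{1/2}\\-(I-Y^*Y)^{1/2}&Y^*\end{bmatrix}\quad\text{is within }2/3\text{ of}\quad\begin{bmatrix}0&I\\-I&0\end{bmatrix},$$
so $\|(I+U)^{-1}\|\le2$. In polynomial time, we can thus find a rational skew-Hermitian $H$ within $\eps_0/2$ of $(I-U)(I+U)^{-1}$. Then $(I-H)(I+H)^{-1}$ is a rational unitary within $\eps_0$ of $U$. Replacing its second block row by zero gives a rational partial isometry $V$ with $\|V-V(Y)\|\le\eps_0$. With $\eps=3\eps_0$, it follows from (\ref{combined}) that
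\begin{equation}\label{gap}
b_{\mc M}(\mc S)\ge\tfrac14\ \Longrightarrow\ \nu(V;\mc M)\le\eps,\qquad\quad b_{\mc M}(\mc S)\le\delta\ \Longrightarrow\ \nu^\infty(V;\mc M)\ge\kappa\eps.
\end{equation}
Statements (i) and (ii) follow from (\ref{gap}), Lemma~\ref{long code}, and Theorem~\ref{games} with $\eta=\delta^2$.

For (iii), we adapt the argument by which \cite{GH} refutes Connes' embedding conjecture. Let $b(\mc S)$ be the supremum of $b_{\mc M}(\mc S)$ over all $\mathrm{II}_1$ factors $\mc M$. The bias is the value of a universal sentence in the language of tracial von Neumann algebras. By the completeness theorem of continuous logic, there is an algorithm that lists, given $\mc S$, rational upper bounds whose infimum is $b(\mc S)$; see \cite[\S\S1--2]{GH}.

Consider the systems $\mc S$ obtained above from Turing machines. If the machine halts, then $b(\mc S)\ge1/2$. If every other machine had $b(\mc S)<1/2$, then the machines that do not halt could be enumerated, which is impossible. Hence some machine that does not halt has $b_{\mc M}(\mc S)>1/4$ for some $\mathrm{II}_1$ factor $\mc M$. Finitely many operators witness this inequality, so we may pass to a $\mathrm{II}_1$ subfactor with separable predual. Since $b_{\mc R}(\mc S)\le\delta$, statement (iii) follows from (\ref{gap}).
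\end{proof}

In the next statement, a real-valued function is \emph{computable} if an algorithm evaluates it to any requested accuracy.

\begin{cor}\label{no estimate}
Let $\kappa\ge1$, and let $f$ and $\varphi$ be functions on the rational partial isometries with $f\le\varphi\le\kappa f$.
\begin{itemize}
\item[(i)] If $\varphi$ is $\nu(\,\cdot\,;\cc)$ or $\nu^\infty(\,\cdot\,;\cc)$, then $f$ is not computable in polynomial time unless $\mathrm P=\mathrm{NP}$.
\item[(ii)] If $\varphi$ is $\nu(\,\cdot\,;\mc R)$, $\nu^\infty(\,\cdot\,;\mc R)$ or $\inf_k\nu(\,\cdot\,;\mm_k)$, then $f$ is not computable.
\end{itemize}
There is also an absolute constant $\eps_1>0$ such that the same conclusions hold whenever $|f-\varphi|\le\eps_1$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{main} with $2\kappa$ in place of $\kappa$. In each of its first two statements, one alternative gives $f(V)\le\eps$ and the other gives $f(V)\ge2\eps$. Evaluating $f(V)$ to within $\eps/3$ distinguishes them. For the last assertion, apply the theorem with $\kappa=2$ and take $\eps_1=\eps/4$.
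\end{proof}

We can also see how badly Cramer's invariance under direct sums fails beyond projections. The distance may fall by any prescribed factor, and the number of copies needed has no computable bound.

\begin{cor}\label{amplification}
Let $\kappa>1$, and let $g:\nn\to\nn$ be computable. There are an $n\in\nn$, a partial isometry $V\in\mm_n$ and a $k\in\nn$ such that
$$\nu(V;\mm_j)>\kappa\,\nu(V;\mm_k)\quad\text{for all }j\le g(n).$$
\end{cor}

\begin{proof}
Suppose not, and apply Theorem~\ref{main}(ii) with $2\kappa$ in place of $\kappa$. For the resulting $V\in\mm_n$, the number $\min_{j\le g(n)}\nu(V;\mm_j)$ is at most $\kappa\eps$ if the machine halts, and at least $2\kappa\eps$ otherwise. This number is computable, since the minimum in (\ref{arveson}) can be approximated over a finite net of chains. We would thus have solved the halting problem.
\end{proof}

\section{Conclusion}

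For projections, the distance to the nilpotents is known in every factor. For partial isometries, Theorem~\ref{main} rules out a comparable answer in types I and II, assuming $\mathrm P\ne\mathrm{NP}$ in the former case. Part (iii) of that theorem is an obstruction that makes no reference to algorithms. The operator $V\otimes1$ generates the same finite-dimensional algebra, with the same trace, in $\mm_n(\mc R)$ and in $\mm_n(\mc M)$. Hence no function of the $*$-distribution of an operator in a $\mathrm{II}_1$ factor gives its distance to the nilpotents up to a constant. In particular, no combination of its singular values, resolvent norms and Brown measure does so.

The proof of Lemma~\ref{small trace} uses only that $X+E$ has spectrum $\{0\}$. All of our results therefore hold for the distance to the quasinilpotent operators as well.

The method has limits. Our lower bounds come from a trace, so they say nothing about factors of type III. Our partial isometries are far from normal, so we obtain no hardness result for normal matrices. Finally, $\eps$ decreases very rapidly as $\kappa$ grows, owing to the exponents in Theorem~\ref{universal} and the bounds in Lemma~\ref{completion}. We expect that this loss can be avoided.

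\begin{conj}
There is a $c>0$ such that, for every sufficiently small rational $\eps>0$, the conclusions of Theorem~\ref{main} hold with $\kappa=\eps^{-c}$.
\end{conj}

\end{document}
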